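# THREE-TO-ONE MATCHING RULES FOR HIERARCHICAL STRUCTURES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Radin and Sadun showed that a substitution tiling system need not be topologically conjugate to a system of finite type. We determine how badly conjugacy can fail. In every dimension $d\ge2$, each locally finite, uniquely derivable substitution tiling system is a factor of a finite type system, by a map which is at most three-to-one everywhere and one-to-one almost everywhere. In no dimension can three be replaced by two. The Fibonacci example of Radin and Sadun requires exactly two.

## 0. Introduction

A hierarchical tiling can usually be enforced by local matching rules, provided its tiles are first given extra colors. We study how much ambiguity these colors must introduce. A "cover" of a subshift or tiling system $X$ is a continuous equivariant map onto $X$ from a system of finite type. The "multiplicity" of $X$ is the least $k$ for which some cover has at most $k$ points in every fiber. Thus $X$ has multiplicity one exactly when it is topologically conjugate to a finite type system.

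Covers were constructed for planar substitution subshifts by Mozes [Moz], for the pinwheel by Radin [Rad], and for general substitution tilings, under a condition on their edges, by Goodman-Strauss [GoS]. These covers are one-to-one almost everywhere, and Barge and Sadun [BaS] record that Goodman-Strauss' are finite-to-one. Recently Vereshchagin [Ver] constructed covers for all locally finite polygonal substitutions of the plane with translated tiles. None of these results gives a bound on the fibers that is independent of the substitution.

In the other direction, Radin and Sadun [RaS] proved that the product of two Fibonacci subshifts has multiplicity greater than one, as does any planar substitution tiling system with a periodic frame and no periodic tiling. Holton, Radin and Sadun [HRS] later showed that finite type is itself a conjugacy invariant of locally finite tiling systems. We know of no earlier example of finite multiplicity greater than two.

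We show that **in every dimension $d\ge 2$ the largest multiplicity of a uniquely derivable substitution system is exactly three**. The upper bound holds for all locally finite substitutions on polyhedra, including those, like the pinwheel, whose tiles appear in infinitely many orientations. Our cover is one-to-one almost everywhere, and can be taken minimal when $X$ is minimal. (Minimality and almost injectivity are raised for a broader family of covers in [CGPV].) The lower bound is attained by a primitive substitution on two letters, and applies to every cover, whether or not it is a sliding block code. A new example is really needed, since the one in [RaS] turns out to have multiplicity two.

The number three comes from logic. Constraints with at most two solutions can only fix bits or tie them together, and these are too weak to exclude periodic arrays. Constraints with three solutions can simulate any circuit. This contrast is familiar from satisfiability problems [Sch]. To exploit it we use self-simulating tile sets, following Durand, Romashchenko and Shen [DRS], and borrow their device of checking a program against one's own copy of it. As in [FeO] and [Ver], each tile also carries the label of its parent. What is new in the construction is that the colors in a bounded window, at any level of the hierarchy, have at most three possible values once the underlying tiling is known.

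Section 1 proves the lower bound for subshifts. Section 2 transfers it to tilings and finds the multiplicity of the Fibonacci product. Section 3 proves the upper bound.

## 1. Notation and results for subshifts

Throughout, $d\ge2$. We write $\sigma^j$ for the shift by $j\in\mathbb Z^d$, and put $C_r=[-r,r]^d\cap\mathbb Z^d$. An "edge" is a pair of nearest neighbors in $\mathbb Z^d$. After the usual recoding, a cover $\pi:Z\to X$ of a subshift acts letter by letter, and an array belongs to $Z$ as soon as its pattern on each edge occurs in $Z$.

**Theorem 1.** *Let $X$ be a $\mathbb Z^d$ subshift. Suppose that for arbitrarily large $N$ there is an $N\mathbb Z^d$-periodic array which agrees with some element of $X$ at all sites outside $3N\mathbb Z^d$. If $X$ has an at most two-to-one cover, then $X$ contains a periodic array.*

Proof. Let $\pi:Z\to X$ be the cover, recoded as above. For each finite $F\subset\mathbb Z^d$ there is an $r$ such that the points of $Z$ with a prescribed image on $F+C_r$ have at most two restrictions to $F$. Otherwise compactness would give three points in one fiber. Choose $r$ with this property for all edges, put $H=C_{r+1}$, and choose $r'$ with this property for $H$.

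Take $N>2(r+r'+1)$ as in the hypothesis and put $\Lambda=N\mathbb Z^d$. Let $\beta$ be the periodic array, and let $z\in Z$ be such that $\pi(z)=\beta$ off $3\Lambda$. We will show that $\beta\in X$.

Call an edge $e$ "far" if $e+C_r$ misses $\Lambda$. Every other edge lies in one of the disjoint cubes $\lambda+H$, $\lambda\in\Lambda$. For far $e$, let $S_e$ be the set of restrictions to $e$ of points of $Z$ whose image is $\beta$ on $e+C_r$. Let $D$ be the set of restrictions to $H$ of points of $Z$ whose image is $\beta$ on $H+C_{r'}$. Each of these sets has at most two elements. Define

$$E=\{w:\ w|_e\in S_e\text{ for every far edge }e\}.$$

This set is $\Lambda$-invariant and contains $z$. Moreover $s_0(\lambda)=(\sigma^\lambda z)|_H$ belongs to $D$ for $\lambda\in\Lambda\setminus3\Lambda$. It suffices to find $w\in E$ with $(\sigma^\lambda w)|_H\in D$ for *all* $\lambda\in\Lambda$, since then $w\in Z$ and $\pi(w)=\beta$.

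We first describe $E$. Let $V_n$ be the set of values its elements take at the site $n$. Call a far edge $\{n,n'\}$ a "tie" if $|V_n|=|V_{n'}|=2$. On a tie, the two permitted patterns form a bijection between $V_n$ and $V_{n'}$. On any other far edge, one end has a single value, so all of $V_n\times V_{n'}$ is permitted.

Hence $E$ is the product of its restrictions to the components of the graph of ties. On a component with more than one site there are exactly two restrictions, and they differ at every site. In particular, a partial array extends to an element of $E$ if its restriction to every set of at most two sites does.

Discard from $D$ any pattern which does not extend to an element of $E$. For $v\in\Lambda\setminus\{0\}$ put

$$\mathcal R_v=\{(w|_H,(\sigma^vw)|_H):w\in E\}\cap(D\times D).$$

By the preceding paragraph, we need only find $s:\Lambda\to D$ such that

$$(s(\lambda),s(\lambda+v))\in \mathcal R_v\quad\text{for all }\lambda\in\Lambda,\ v\in\Lambda\setminus\{0\}.\tag{1}$$

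The function $s_0$ satisfies (1) whenever $\lambda,\lambda+v\notin3\Lambda$. So each $\mathcal R_v$ is nonempty, and we are done if $|D|=1$.

Otherwise identify $D$ with $\mathbb F_2$. Membership of $(p,q)$ in $\mathcal R_v$ is decided by one condition for each pair of sites $n\in H$, $n'\in v+H$ in a common component: $p$ at $n$ and $q$ at $n'$ must select the same restriction to that component. This condition has the form $f(p)=g(q)$ with $f,g:\mathbb F_2\to\mathbb F_2$, and every such function is affine. So $\mathcal R_v$ is a nonempty affine subspace of $\mathbb F_2^2$.

Suppose some $\mathcal R_v$ has a constant coordinate $c$. Replacing $v$ by $-v$ if necessary, assume it is the first. Given $v'\ne0$, choose $\lambda$ so that none of $\lambda,\ \lambda+v,\ \lambda+v',\ \lambda+v+v'$ is in $3\Lambda$. This is possible because $3^d>4$. Then $s_0(\lambda)=s_0(\lambda+v')=c$, so $(c,c)\in\mathcal R_{v'}$. Thus the constant function $c$ solves (1).

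In the remaining case each $\mathcal R_v$ is either all of $\mathbb F_2^2$ or a line $q=p+\epsilon(v)$. Let $V$ be the set of $v$ of the second kind; then $V=-V$ and $\epsilon(-v)=\epsilon(v)$. System (1) is solvable if $\epsilon$ sums to zero along every closed walk with steps in $V$. The function $s_0$ shows that the sum vanishes for walks which avoid $3\Lambda$.

If $V$ does not generate $\Lambda/3\Lambda$, every walk has a translate avoiding $3\Lambda$. If it does, then $V$ meets at least four nonzero classes modulo $3\Lambda$. Start the walk outside $3\Lambda$, and consider a maximal run of consecutive positions in $3\Lambda$, entered by a step $a$ and left by a step $a'$. Choose $t\in V$ not congruent to $0$, $a$ or $-a'$. Insert the step $t$ before $a$ and the step $-t$ after $a'$. The new positions are congruent to $t-a$, $t$ or $t+a'$, so they avoid $3\Lambda$, and the sum of $\epsilon$ is unchanged. Doing this for every run shows that the sum is zero. ∎

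**Corollary 1.** *In each dimension $d\ge2$ there is a primitive, uniquely derivable substitution subshift on two letters which has no at most two-to-one cover.*

Proof. For $a\in\{0,1\}$ let $\psi(a)$ be the word on $C_1$ with $1-a$ at the center and $0$ elsewhere. This substitution is primitive; let $X$ be its subshift. In any $x\in X$ the letter $1$ occurs, and only within one coset of $3\mathbb Z^d$. That coset locates the words $\psi(a)$, so $X$ is uniquely derivable. If $x$ has period $p$, then $p\in3\mathbb Z^d$ and the derived array has period $p/3$. Iterating, we find $p=0$.

For $n\ne0$ let $\xi_n$ be the parity of the largest $k$ with $n\in3^k\mathbb Z^d$, and let $\xi_0=0$. Then $\xi$ is the limit of the centered words $\psi^{2k}(0)$, so $\xi\in X$. For $N=3^{2k}$, changing $\xi$ to $0$ on $N\mathbb Z^d$ gives an $N\mathbb Z^d$-periodic array, and alters no site outside $3N\mathbb Z^d$. Now apply Theorem 1. ∎

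## 2. Covers of tilings and the Fibonacci product

Let $G$ be the translation group of $\mathbb R^d$ or the connected Euclidean group. Fix finitely many labelled polyhedra, the "prototiles", each the closure of its connected interior. "Tiles" are their images under $G$. We assume that no prototile is fixed by a nontrivial element of $G$; cubes, for instance, carry a marking when rotations are allowed.

A "tiling system" is a closed $G$-invariant set of tilings, with the topology of [RaS]. All our systems, including covers, are assumed "locally finite": for each radius they have finitely many patches up to $G$. Two tilings in such a system are close when they agree on a large ball after a small motion. A system $X$ is "of finite type" if, for some $R$, it contains every tiling whose patches of radius $R$ all occur in $X$.

A subshift $X$ gives a system $\hat X$ of tilings by labelled unit cubes. We regard $X$ as the subset of $\hat X$ in which the cubes are in standard position.

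**Lemma 1.** *$X$ and $\hat X$ have the same multiplicity.*

Proof. A cover of $X$ gives one of $\hat X$ with the same fibers. Conversely, let $\phi:Y\to\hat X$ be a cover and put $Y_0=\phi^{-1}(X)$. Note that $gX\cap X=\emptyset$ for $g\in G\setminus\mathbb Z^d$.

The action of $\mathbb Z^d$ on $Y_0$ is expansive. Indeed, suppose all corresponding integer translates of $y,y'\in Y_0$ are close. The small motions matching $y$ with $y'$ on overlapping balls must coincide. So $y'=gy$ with $g$ small, and applying $\phi$ gives $g=1$.

The space $Y_0$ is also totally disconnected. Fix $y\in Y_0$ and a small $\varepsilon$, and let $P$ be a large central patch of $y$. Let $U$ be the set of $y'\in Y_0$ containing $gP$ for some $g$ within $\varepsilon$ of the identity. For such $y'$, the tiling $g^{-1}\phi(y')$ is close to $\phi(y)\in X$. If $P$ is large enough, this forces $g$ to be within $\varepsilon/2$ of the identity. So $U$ is both closed and open, and such sets form a neighborhood base at $y$.

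Therefore $Y_0$ is conjugate to a subshift $Z$, and $Y$ is conjugate to $\hat Z$. By [HRS, Theorem 3], a locally finite system conjugate to a locally finite system of finite type is of finite type. (That theorem is stated for the Euclidean group. For translations, mark the tiles and adjoin all rotated tilings.) So $Z$ is of finite type, and it covers $X$ with fibers no larger than those of $\phi$. ∎

**Corollary 2.** *For each $d\ge2$ and either choice of $G$, there is a primitive, uniquely derivable substitution tiling system with no at most two-to-one cover.*

Proof. Combine Corollary 1 and Lemma 1. ∎

Now let $F(2)$ be the product of two Fibonacci subshifts, and let $\tau=(1+\sqrt5)/2$. We use the following result of Labbé ([La1] for minimality and [La2, Theorem C] for the formula, both with $n=1$). Put $c=1-1/\tau$ and

$$\Gamma(x,y)=\big(\lfloor y+c\rfloor,\ \lfloor x/\tau+y+c\rfloor,\ \lfloor\tau x+y+c\rfloor\big).$$

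There is a set of Wang tiles, equivalent to Ammann's, whose subshift $\mathcal W$ is minimal. For every $(x,y)$, this subshift contains the array whose tile at $(i,j)$ has right label $\Gamma(x_i,y_j)$ and top label $\Gamma(y_j,x_i)$. Here $x_i$ and $y_j$ are the fractional parts of $x+i/\tau$ and $y+j/\tau$.

**Theorem 2.** *$F(2)$ has multiplicity two.*

Proof. The multiplicity is not one, by the proof of [RaS, Corollary 2]. We construct an at most two-to-one cover.

Let $\mathcal O=\mathbb Z[\tau]=\mathbb Z\oplus\tau^{-1}\mathbb Z$, and denote Galois conjugation by a star. Given a finite set $\mathcal L$ of linear forms with coefficients in $\mathcal O$, call the lines $\{\ell=a\}$, for $\ell\in\mathcal L$ and $a\in\mathcal O$, "singular". Let $P(\mathcal L)$ be the plane cut along these lines. A point of it is a point $p\in\mathbb R^2$ together with one of the sectors formed by the singular lines through $p$. It has the weakest topology making $p$, and the side taken of each singular line, continuous.

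Let $S(\mathcal L)=P(\mathcal L)/\mathbb Z^2$, with $n\in\mathbb Z^2$ acting as translation by $n/\tau$. The Fibonacci subshift is Sturmian of slope $1/\tau$, so $S(\{x,y\})$ is conjugate to $F(2)$.

Put $\mathcal L_4=\{x,\ y,\ x+\tau y,\ \tau x+y\}$. Labbé's labels jump only along singular lines. They therefore define a continuous equivariant map $S(\mathcal L_4)\to\mathcal W$, which is onto by minimality.

This map is also injective. The first components of the labels are Sturmian codings, which determine $p$ modulo $\mathbb Z^2$ and its side of each horizontal or vertical singular line. The other two components jump across a segment of a line in each of the two remaining families. The group $\mathcal O^2$ is transitive on each family, and the stabilizer of a line has dense orbits in that line. So any point of any line in the family can be moved into the interior of the segment, where the labels reveal its side. Thus $S(\mathcal L_4)$ is of finite type.

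Next define

$$\Omega(\mathcal L)=(P(\mathcal L)\times\mathbb R^2)/\mathcal O^2,\qquad g\cdot(p,r)=(p+g,\ r+g^*),$$

with $\mathbb R^2$ acting by translation on $r$. For $g=a+b/\tau$ with $a,b\in\mathbb Z^2$ we have $g-g^*=\sqrt5\,b$. Hence $(p,r)\mapsto(p,\ p+\sqrt5\,r)$ identifies the suspension of $S(\mathcal L)$ with $\Omega(\mathcal L)$, up to a change of scale.

Forgetting two families of cuts gives a factor map

$$\Omega(\mathcal L_4)\longrightarrow\Omega(\{x,\ x+\tau y\}).\tag{2}$$

Any two forms of $\mathcal L_4$ have as determinant a unit of $\mathcal O$. So every point lies on zero, one or four singular lines. In the last case the slopes $\infty,-1/\tau$ of the retained lines alternate with the slopes $0,-\tau$ of the forgotten ones, and each retained sector splits in exactly two. Hence (2) is at most two-to-one.

Finally, $A(x,y)=(x,\ x+\tau y)$ belongs to $GL_2(\mathcal O)$. The map $(p,r)\mapsto(Ap,A^*r)$ identifies the target of (2) with $\Omega(\{x,y\})$, up to a linear change of the action. So a linear image of the Wang tiling system $\hat{\mathcal W}$ covers $\widehat{F(2)}$ at most two-to-one. Apply Lemma 1. ∎

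## 3. Three-to-one covers of substitution tiling systems

A "substitution" consists of an expanding linear map $Q$ with $QGQ^{-1}=G$ and, for each prototile $a$, a tiling $\psi(a)$ of $Qa$. It acts on tiles by $\psi(ga)=QgQ^{-1}\psi(a)$, and thereby on tilings. We call $X$ a "uniquely derivable substitution system" if $\psi$ maps $X$ bijectively onto itself. For primitive substitutions and the translation group, this is equivalent to the absence of translational periods [Sol]. For the pinwheel, see [HRS, Theorem 2].

**Theorem 3.** *Let $X$ be a locally finite, uniquely derivable substitution tiling system in $\mathbb R^d$, $d\ge2$. There is a finite type system $Z$ of tilings by colored copies of the same tiles, such that erasing the colors is an at most three-to-one map $\pi$ of $Z$ onto $X$. For every translation invariant probability measure on $X$, almost every tiling has exactly one preimage.*

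We work with $\theta=\psi^M$ for a large $M$. Constants, including those in $O(\cdot)$, do not depend on $M$. Let $\delta$ be the largest diameter of a tile, and $B_r$ the ball of radius $r$ about the origin. We assume $Q^MB_r\supset B_{6r}$.

*Addresses.* Two tiles are "neighbors" if they share a set of dimension $d-1$. A set of codimension two cannot disconnect a connected open set. So the tiles containing a given point are connected under the neighbor relation, and so are the tiles of $\theta(T)$. We call the latter the "children" of their "parent" $T$.

The "collar" of a tile is the patch of all tiles touching it, with that tile distinguished. Let $\mathcal K$ be the finite set of collars in $X$, up to $G$. A tiling is "admissible" if all its collars are in $\mathcal K$. In each $\kappa\in\mathcal K$, number the neighbors of the central tile from $1$, and its children from $0$.

An "address" is a pair $\alpha=(\kappa,j)$, where $j$ is the number of a child. If $y'$ is admissible, each tile $t$ of $\theta(y')$ has an address, formed from the collar of its parent and its own number. The address determines the collar of $t$, and also the parent of each neighbor of $t$.

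Call $\alpha'$ an "$i$th partner" of $\alpha$ if, for some $x\in X$, a tile of $\theta(x)$ has address $\alpha$ and its $i$th neighbor has address $\alpha'$. Given $\alpha$ and $i$, only the collar in $\alpha'$ is undetermined, so there are at most $|\mathcal K|$ such partners. An "addressing" of an arbitrary tiling $y$ is an assignment of addresses $\alpha(t)$ to its tiles such that:

(a) the collar of $t$ in $y$ is the one determined by $\alpha(t)$;

(b) the $i$th neighbor of $t$ is assigned an $i$th partner of $\alpha(t)$.

**Lemma 2.** *Given an addressing of $y$, there is an admissible $y'$ with $\theta(y')=y$ for which each tile $t$ has address $\alpha(t)$.*

Proof. The label $\alpha(t)$ specifies a tile $P(t)$ having $t$ as a child, and a collar $K(t)$ around $P(t)$. Let $t'$ be a child of $P(t)$ which is a neighbor of $t$. Then $t'\in y$ by (a), and $P(t')=P(t)$ and $K(t')=K(t)$ by (b). By connectedness this holds for all children of $P(t)$. So the tiles $P(t)$ form a tiling $y'$ with $\theta(y')=y$, and each $P\in y'$ has a proposed collar $K(P)$.

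Neighbors $P,P'$ in $y'$ have neighboring children. By (b), $K(P)$ and $K(P')$ then occur together, in their given positions, in a tiling of $X$. So they have the same tiles at any common point of $P$ and $P'$.

Fix $p\in P$. The tiles of $y'$ containing $p$ are connected under the neighbor relation, so their proposed collars all agree at $p$. Each of these tiles belongs to its own proposed collar, and hence to $K(P)$. Thus $K(P)$ contains the true collar of $P$. The true collar covers a neighborhood of $P$, so the two are equal. ∎

*Colors and rules.* Let $2^m$ be the largest power of two such that every prototile has at least $2^m$ children. The numbers of children are all comparable to $|\det Q|^M$, so $m$ is comparable to $M$. The "class" of an address $(\kappa,j)$ is $j$ modulo $2^m$. Every tile has children of every class, and each class contains at most a constant number $C$ of addresses. The "name" of an address is its class together with its rank within that class.

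A "state" is an element of $\{0,1\}^3$. To each address $\alpha=(\kappa,j)$ we attach a "record", which lists:

(i) the collar determined by $\alpha$, and the parent collar $\kappa$;

(ii) for each $i$, the names of the $i$th partners, and the number $i'$ such that the parent of the $i$th neighbor is the $i'$th neighbor of the parent, with $i'=0$ if the two parents coincide;

(iii) a set of permitted states; for each $i$ and each $i$th partner, a set of permitted pairs of states; and possibly a "pin number" less than $2^m$.

The contents of (iii) will be chosen later. For now we only reserve space for them.

The "table" of a class is the list of the records of its addresses, padded with blanks to $C$ entries. Let $W(\alpha)$ consist of the name of $\alpha$ and the table of its class. In a fixed format, this is a binary word of length $b=O(m)$, and $b<2^m$ for large $M$. From an arbitrary word of length $b$ we can likewise read a class, a name, a table, and a record, the last being the entry selected by the rank.

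A "color" is a triple $(u,v,s)$ of two words of length $b$ and a state. The words are meant to describe a tile and its parent. Here are the rules for a tile with color $(u,v,s)$ whose $i$th neighbor has color $(u_i,v_i,s_i)$. A rule fails if a field it needs is missing or malformed.

**R1.** The record of $v$ is not blank. If $u$ and $v$ have the same class, they have the same table.

**R2.** The first collar in the record of $v$ is the parent collar in the record of $u$.

**R3.** For each $i$, read $i'$ from the record of $u$. If $i'=0$, then $v_i=v$. Otherwise the record of $v$ lists the name of $v_i$ as an $i'$th partner.

**R4.** The record of $u$ permits $s$. For each $i$, it permits $(s,s_i)$ for the $i$th partner named by $u_i$. If it has a pin number $k$, the first bit of $s$ is the $k$th bit of $v$.

These rules involve only comparisons and look-ups in words of length $O(m)$. They are therefore tested by a Boolean circuit of size polynomial in $m$. The circuit depends on the format and on the number of neighbors, but *not on the contents of the records*. This is why the construction below is not circular.

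*Networks.* A "network" is a graph whose edges carry bits and whose vertices are of the following kinds:

- a "copy" vertex has degree at most three and requires its edges to be equal;
- a "sum" vertex has three edges and requires $e=e'+e''$ as integers;
- a "constant" has degree one and prescribes its bit;
- the $k$th "pin" has degree one and requires its bit to be the $k$th bit of an externally supplied word.

Each vertex allows at least one and at most three assignments to its edges. A "solution" is an assignment allowed at every vertex.

Planar networks can simulate circuits. Consider three sum vertices imposing

$$a=c+p,\qquad a'=c+q,\qquad e=p+q,$$

with the two occurrences of $c$ joined through a copy vertex. These four vertices form a cycle with four outer legs $a,c,a',e$. For each $(a,a')$ there is exactly one solution, and in it $c=aa'$ and $e=a\oplus a'$. Ending an unwanted leg at a copy vertex of degree one gives a planar AND gate or XOR gate. Three XOR gates give the standard planar crossing (see [McC]): form $e=a\oplus a'$, then $e\oplus a=a'$ on one side and $e\oplus a'=a$ on the other. So any circuit can be replaced by a planar network, of polynomially related size, in which the inputs determine all other edges.

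We now prepare room for a network in each tile. The following choices are made once, independently of $M$.

For each ordered pair $(T,T')$ of neighbors, up to $G$, choose a parametrized segment $I(T,T')$, called a "port". It lies in a flat part of $T\cap T'$ interior to $T\cup T'$, and is disjoint from $I(T',T)$. This is possible even if a motion exchanges $T$ and $T'$, since its fixed set has codimension at least two.

For each $\kappa\in\mathcal K$ with central tile $T$, choose a piecewise linear embedding $f_\kappa:[0,1]^2\to T$ whose image meets $\partial T$ exactly in the ports. We require each port to be the affine image of a segment of the bottom side with rational endpoints. To obtain such an embedding, attach a thin rectangle to each port and join the rectangles by a ribbon tree in the interior of $T$. This step uses $d\ge2$.

Place $2b+3$ equally spaced "terminals" in the interior of each port. In the square belonging to $\kappa$, draw a network with the following parts:

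- $b$ pins supply a word $u$, and $b+3$ copy vertices of degree one supply $v$ and $s$;
- for each neighbor $T'$, the color $(u,v,s)$ is copied to the terminals of $I(T,T')$, and a color for $T'$ is read from those of $I(T',T)$;
- the circuit for R1–R4 is applied to these colors, and its output is joined to the constant $1$.

First draw the circuit with crossings, then replace its gates and crossings as above. Inserting copy vertices along the wires, we may take the result to be a subgraph of a square grid of mesh $h$, with $1/h$ polynomial in $m$. It touches the boundary of the square only at the terminals, through vertical edges.

For admissible $y'$, transfer these networks to its tiles by the maps $f_\kappa$. Fuse the two edges at each terminal into one, and apply $Q^M$. This gives a network $\mathcal N(y')$ drawn over the tiling $\theta(y')$. By construction:

$(*)$ Given a word $u(T)$ for the pins of each $T\in y'$, the solutions of $\mathcal N(y')$ correspond bijectively to the colorings of $y'$ which have these first components and obey R1–R4. The part of the solution over $T$ is determined by the colors of $T$ and its neighbors, and it exists whenever the rules hold at $T$.

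**Lemma 3.** *Let $M$ be large and $y'$ admissible. If a ball of radius $3\delta$ meets $\mathcal N(y')$, there is a vertex $p$ such that the ball meets only edges at $p$ and contains no vertex other than $p$.*

Proof. The preimage $E$ of the ball under $Q^M$ has diameter exponentially small in $M$, hence $o(h)$. The finitely many maps $f_\kappa$ are bi-Lipschitz. If $E$ meets the square of only one tile, the assertion follows from the same assertion for a set of diameter less than $h/4$ in a grid of mesh $h$.

Otherwise $E$ meets the boundary of each tile whose square it meets. By piecewise linearity, the distance from $f_\kappa(q)$ to the boundary of its tile is at least a constant times the distance from $q$ to the preimages of the ports. So every point of the network in $E$ is within $o(h)$ of a terminal. Distinct terminals are at least a constant times $h$ apart, so $E$ meets just one edge. ∎

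We can now fill in part (iii) of the records. By Lemma 3, a tile $t$ of $\theta(y')$ meets at most three edges and contains at most one vertex. These are determined by its address, because the networks of other tiles reach its parent only along fused edges. The state of $t$ is to list the bits on these edges, in a fixed order and padded with zeros.

We permit those correctly padded states which satisfy the condition at the vertex in $t$, if there is one. If that vertex is a pin, we record its number instead of imposing a condition. We permit those pairs of states which agree on every edge meeting both tiles.

The tiles meeting a given edge are connected under the neighbor relation. So if $u(t)=W(\alpha(t))$ for the addresses $\alpha(t)$, and $v$ is constant on the children of each tile, then R4 holds everywhere exactly when the states describe a solution of $\mathcal N(y')$ with pins supplied by $v$.

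Let $Z$ be the set of colored tilings which obey R1–R4 and in which $u(t)=W(\alpha(t))$ for some addressing $\alpha$. These are conditions on colored collars, so $Z$ is of finite type.

Given $z'\in Z$ with underlying tiling $y'$, color $\theta(y')$ as follows. A child $t$ of $T$ with address $\alpha(t)$ receives $u(t)=W(\alpha(t))$ and $v(t)=u(T)$. Its state is taken from the solution of $\mathcal N(y')$ corresponding to $z'$. Call the result $\Theta z'$.

**Lemma 4.** *$\Theta$ is a bijection of $Z$. For $r\ge3\delta$, the colored tiles of $z'$ inside the ball of radius $r$ about $q$ determine those of $\Theta z'$ inside the ball of radius $2r$ about $Q^Mq$.*

Proof. Let $z'\in Z$. By (a) and (b) for $z'$, the collars of any two neighbors in $y'$ occur together in $X$. So the addresses in $\theta(y')$ form an addressing. Rule R1 holds in $\Theta z'$ because $u$ and $v$ are both values of $W$. Rules R2 and R3 follow from (a) and (b) for $z'$, and R4 follows from $(*)$. Thus $\Theta z'\in Z$. We recover $z'$ from $\Theta z'$ by reading the addresses and the network, so $\Theta$ is injective.

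Now let $z\in Z$, and let $y'$ be given by Lemma 2. By R3, $v$ takes a single value $v(T)$ on the children of each $T\in y'$. One of these children has the same class as $v(T)$. By R1 at that child, $v(T)$ contains the true table of its class and selects a nonblank entry. Hence $v(T)=W(\alpha'(T))$ for some address $\alpha'(T)$.

Rule R2 gives (a) for $\alpha'$. Neighbors in $y'$ have neighboring children, so R3 gives (b). By R4 and $(*)$, the states of $z$ encode a coloring $z'$ of $y'$ which obeys the rules and has first components $W(\alpha'(T))$. Thus $z'\in Z$ and $\Theta z'=z$.

For the last assertion take $q=0$. The tiles meeting $B_{r-2\delta}$ lie in $B_r$ together with their neighbors. So their children are determined, and these cover $B_{6(r-2\delta)}\supset B_{2r}$. ∎

Proof of Theorem 3. For $z\in Z$ write $z_k=\Theta^{-k}z$.

*The image lies in $X$.* Each tiling $\pi(z_k)$ is admissible, and $\pi(z)=\theta^k\pi(z_k)$. For large $k$, a given bounded patch of $\pi(z)$ lies in the image under $\theta^k$ of the collar of a tile of $\pi(z_k)$ containing the origin. That collar occurs in $X$, so the patch does too. As $X$ is closed, $\pi(z)\in X$. In particular $Z$ is locally finite.

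*The map is onto.* Let $x\in X$ and $x_k=\theta^{-k}x\in X$. Give each tile of $x_k$ the words $u$ and $v$ obtained by applying $W$ to its own address and to that of its parent. Then R1–R3 hold. Call a choice of states on $x_k$ "good on $B_r$" if R4 holds at all tiles meeting $B_r$.

For each $k$ there is a choice good on $B_\delta$. Apply Lemma 3 to $B_{3\delta}$, put an allowed assignment on the edges at the vertex $p$ (if there is one), and put $0$ on all other edges.

By $(*)$, states on $x_{k+1}$ which are good on $B_r$ yield matching solutions over all tiles meeting $B_r$. These give states on $x_k$ which are good on $B_{6r-2\delta}$, and this ball contains $B_{2r}$ for $r\ge\delta$. Hence $x$ has states good on $B_{2^k\delta}$ for every $k$. By compactness it has states obeying R4 everywhere.

*Fibers have at most three points.* Let $\pi(z)=x$. Since $\pi(z_k)\in X$ and $\theta$ is injective on $X$, we have $\pi(z_k)=x_k$ for all $k$. So $x$ determines the words $u$ and $v$ in every $z_k$.

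By Lemma 3, the states of the tiles of $z_k$ inside $B_{3\delta}$ are determined by the bits at a single vertex. They therefore take at most three values as $z$ ranges over $\pi^{-1}(x)$. By Lemma 4, they determine $z$ inside $B_{2^k3\delta}$. Four distinct points of the fiber would be distinguished inside such a ball for large $k$, which is impossible.

*Almost every fiber is a single point.* Call $q\in\mathbb R^d$ "settled at level $k$" if the ball of radius $3\delta$ about $Q^{-kM}q$ misses $\mathcal N(x_{k+1})$. The states in that ball are then zero. By Lemma 4, the tiles of $x$ containing $q$ have the same colors in all points of $\pi^{-1}(x)$.

Each tile contains a ball, independent of $M$, which misses its embedded square. So for large $M$ each tile has a child at distance more than $3\delta$ from the network. Having fixed $M$, let $\eta>0$ be a lower bound for the fraction of its parent's expanded volume that a child occupies.

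By induction, for $T\in x_k$ the points settled at no level below $k$ fill at most a fraction $(1-\eta)^k$ of $Q^{kM}T$. Thus in every $x$, the points settled at no level have density zero. Averaging a translation invariant measure over large balls shows that each fixed $q$ is almost surely settled. So almost surely every rational point is settled, and the fiber is a single point. ∎

Minimal finite type systems have been obtained from self-simulating tile sets in [DuR], by building minimality into the tiles. Here it can be imposed afterwards, by an argument related to the minimality criterion of [La1].

**Theorem 4.** *If $X$ is minimal, the cover in Theorem 3 can be chosen to be minimal, and to be itself a substitution system.*

Proof. Some fiber of $\pi$ is a single point, and every minimal subset of $Z$ maps onto $X$. So $Z$ has exactly one minimal subset $Z'$. The homeomorphism $\Theta$ normalizes the action of $G$, so $\Theta Z'=Z'$. We must show that $Z'$ is of finite type.

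The "type" of a colored tile is the colored patch lying within distance $3\delta$ of it, up to $G$. Let $L$ be the number of types in $Z$. By Lemma 4, the type of a tile determines the types of its children. Call a type "bad" if it does not occur in $Z'$. The parent of a bad tile is then bad.

Suppose some $z_k$ has a bad tile. Among this tile and its first $L$ ancestors, two have the same type, say at levels $i<j$. Every tile of this type has a descendant of the same type $j-i$ generations below it. Descending repeatedly, we find this type at a level less than $j-i\le L$.

So if $z_0,\dots,z_{L-1}$ have no bad tiles, then no $z_k$ has one. By Lemma 4, every bounded patch of $z$ then occurs in $Z'$, and $z\in Z'$. The converse is clear. Since the color of a parent can be read from its children, this condition on $z_0,\dots,z_{L-1}$ involves only patches of $z$ of bounded radius. Hence $Z'$ is of finite type.

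Recoloring each tile by its type turns $\Theta$ into a substitution on $Z'$. ∎

**Corollary 3.** *For every $d\ge2$, the largest multiplicity of a locally finite, uniquely derivable substitution tiling system in $\mathbb R^d$ is exactly three. The same holds for uniquely derivable $\mathbb Z^d$ substitution subshifts which have constant box shape or are products of primitive one-dimensional substitutions.*

Proof. The lower bounds are Corollaries 1 and 2, and the upper bound for tilings is Theorem 3.

For a subshift, draw the letters as boxes. Use unit cubes in the first case, and side lengths given by Perron eigenvectors in the second. This gives a uniquely derivable substitution system whose tilings are rectangular grids. The colorings of these grids supplied by Theorem 3 form a subshift of finite type with the same fibers. ∎

## 4. Conclusion

Uniquely derivable substitution systems fall into three classes, and all three are occupied already in the plane. The Penrose tilings have multiplicity one, the Fibonacci product has multiplicity two, and the subshift of Corollary 1 has multiplicity three. In particular, the periodic frames of [RaS] obstruct conjugacy but do not obstruct two-to-one covers.

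Neither $d\ge2$ nor unique derivability can simply be dropped from Theorem 3. In one dimension every cover has a periodic point. In the plane, consider the substitution subshift whose rows all equal a single Fibonacci sequence. A finite-to-one cover of it would contain an array with a vertical period, and hence, being of finite type, a doubly periodic array. This is impossible.

We have not treated tiles with fractal boundary. Nor do we have a criterion which tells, for a given substitution, which of the three multiplicities it has.
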